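# Testing the order of finite location-scale mixtures with an unknown kernel

Claude

*Autonomous unpublished manuscript*

*Abstract:* Existing tests for the order of a finite location-scale mixture assume that the model is identifiable and that the shape of the components, the kernel, is known. We first prove that identifiability holds for every kernel whose characteristic function decays faster than every power, and that no fixed power is enough. Our main result is that a symmetric kernel need not be known. For any number of components, and for all parameter values outside the zero set of one polynomial, the mixture determines its weights, locations, relative scales and kernel. For two components we find the exceptional set exactly. For multivariate elliptical mixtures, distinct centers and nonproportional scatter matrices suffice to determine the parameters. These results yield a consistent test for the order that has no tuning parameters and is valid in finite samples for every symmetric kernel. The accompanying estimator of the mixing distribution converges at rate $n^{-1/2}$ for almost all parameter values.

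## 1. Introduction

Let $F$ be a continuous distribution function on $\mathbb R$, called the kernel, and let $\Theta=\mathbb R\times\mathbb R^+$. A mixing distribution $G=\sum_{j=1}^m\alpha_j\{(\mu_j,\sigma_j)\}$ on $\Theta$ defines the location-scale mixture

$$
GF(x)=\sum_{j=1}^m\alpha_jF\Big(\frac{x-\mu_j}{\sigma_j}\Big).\tag{1.1}
$$

Normal and Student-t kernels are the usual choices in clustering. Chen, Li and Liu (2018) use logistic and extreme-value kernels for the logarithms of rainfall maxima and failure times.

Let $x_1,\ldots,x_n$ be an i.i.d. sample from such a mixture. The basic question is how many components are needed, and it leads to the hypothesis

$$
H_0:\ \text{the population is a mixture of at most } m \text{ components.}
$$

The case $m=1$ is the hypothesis of homogeneity.

For a known kernel there is an extensive theory. Ghosh and Sen (1985) and Hartigan (1985) showed that the likelihood ratio has nonstandard behavior. The modified likelihood ratio test (Chen, Chen and Kalbfleisch, 2001) and the EM-test (Chen and Li, 2009) restored tractable limits. Chen, Li and Liu (2018) extended the EM-test of homogeneity to location-scale families. Kasahara and Shimotsu (2019) test the order of multivariate normal mixtures, and Gassiat and Naulet (2026) study minimax estimation of the order of normal location mixtures.

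This theory rests on two assumptions. The first is identifiability, which Chen, Li and Liu (2018) impose as a condition. It holds for every location family (Yakowitz and Spragins, 1968), but it can fail for location-scale families. The available criteria require regular tail behavior of the density or of a transform (Teicher, 1963; Holzmann, Munk and Gneiting, 2006). In wavelet theory, related results concern dilations that are powers of a single number (Daubechies and Lagarias, 1991; Bownik and Speegle, 2010).

The second assumption is that $F$ is correctly specified. If it is not, a rejection of $H_0$ may say nothing about heterogeneity. Some restriction on $F$ is needed, since otherwise every population has one component, and the standard restriction is symmetry. When all scales are equal, Bordes, Mottelet and Vandekerkhove (2006) and Hunter, Wang and Hettmansperger (2007) obtained identifiability for two and three components with an unknown symmetric kernel. Butucea and Vandekerkhove (2014) gave a Fourier estimator for two components, and Balabdaoui and Butucea (2014) treated more components for Pólya frequency kernels. Xiang, Yao and Yang (2019) survey the area.

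These arguments use the fact that a location mixture is a convolution, from which the kernel can be canceled. With unequal scales the kernel enters at several frequencies at once, and translations do not commute with dilations. We know of no earlier identifiability theorem for that case, even with two components.

We solve this problem for generic mixing distributions of every order. Section 2 defines a kernel-free test, states the identifiability theorems and the properties of the test, and gives examples. All proofs are in the Appendix.

## 2. Main results

Let $\mathbb G_m$ be the set of mixing distributions with at most $m$ support points, and let $\mathbb S$ be the set of continuous distribution functions symmetric about zero. Replacing every $\sigma_j$ by $c\sigma_j$ and $F(x)$ by $F(cx)$ leaves (1.1) unchanged. We call this a *rescaling*.

### 2.1 The test

Write $F_n$ for the empirical distribution function and $\|\cdot\|$ for the supremum norm. Fix a level $q\in(0,1)$.

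**Step 1.** For $G\in\mathbb G_m$, compute $D_n(G)=\inf_{F\in\mathbb S}\|F_n-GF\|$.

**Step 2.** Let $T_n(m)=\sqrt n\,\inf_{G\in\mathbb G_m}D_n(G)$.

**Step 3.** Reject $H_0$ if $T_n(m)>c_q=\{\tfrac12\log(2/q)\}^{1/2}$.

Step 1 is a linear program in the values of $F$ at the points $(x_i-\mu_j)/\sigma_j$. The statistic is location-scale invariant, and no bounds are placed on weights, locations or scales.

Let $(\hat G,\hat F)\in\mathbb G_m\times\mathbb S$ be any pair for which $\|F_n-\hat G\hat F\|$ is within $1/n$ of its infimum, rescaled so that the smallest scale is one. This is the minimum distance method of Wolfowitz (1957), used for one-sided inference as in Donoho (1988). For $m=1$ the statistic is the symmetry statistic of Schuster and Barker (1987). What has to be proved is that the null models, which are very large, still separate the orders.

### 2.2 Identifiability and asymptotic properties

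The conditions are listed in the Appendix. We begin with a known kernel, which need not be symmetric.

**Theorem 1.** *Suppose the characteristic function of $F_0$ decays faster than every power (Condition B1). Then finite location-scale mixtures of $F_0$ are identifiable (Condition B2): for finite mixing distributions $G$ and $G'$, the equality $GF_0=G'F_0$ implies $G=G'$.*

The hypothesis holds whenever $F_0$ has an infinitely differentiable density with integrable derivatives. The characteristic function may oscillate and vanish in any way.

Now let $F_0\in\mathbb S$, and let $G_0$ have exactly $m$ support points. We say that $G_0$ is *determined* if

$$
G_0F_0=GF,\qquad G\in\mathbb G_m,\quad F\in\mathbb S,\tag{2.1}
$$

implies that $G$ is a rescaling of $G_0$. We say that the *pair* is determined if (2.1) implies that $(G,F)$ is a rescaling of $(G_0,F_0)$. No smoothness is required of the competing kernel $F$.

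Let $\mathbb U_m$ be the set of mixing distributions with $m$ positive weights and scales $1=\sigma_1<\cdots<\sigma_m$. We regard it as an open subset of $\mathbb R^{3m-2}$.

**Theorem 2.** *Let $F_0\in\mathbb S$ satisfy Condition B1, or merely Condition B2.*

*(i) $G_0$ is determined if its locations are distinct and no $\log\sigma_j$ is a rational convex combination of the others (Condition C1). It is also determined if $m\ge3$, its scales are equal, and its location differences are rationally independent (Condition C2).*

*(ii) For every $m$ there is a nonzero polynomial $\Pi_m$ on $\mathbb R^{3m-2}$, not depending on $F_0$, such that the pair is determined whenever $G_0\in\mathbb U_m$ and $\Pi_m(G_0)\ne0$.*

*(iii) For $m=2$, the pair is determined if and only if $\mu_1\ne\mu_2$ and $(\alpha_1,\sigma_1)\ne(\alpha_2,\sigma_2)$. Equivalently, $G_0F_0$ has no center of symmetry.*

Thus, on an open set of parameters of full measure, a symmetric mixture that is identifiable with its kernel known remains identifiable with its kernel unknown. Part (iii) shows that against two-component alternatives, kernel-free homogeneity is the same as symmetry.

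**Theorem 3.** *Let $x_1,\ldots,x_n$ be a random sample from $G_0F_0$, where $F_0\in\mathbb S$ and $G_0$ has $m_0$ support points and smallest scale one.*

*(i) If $m\ge m_0$, the test rejects with probability at most $q$, for every $n$.*

*(ii) Suppose $G_0$ is determined. If $m<m_0$, the type II error tends to zero exponentially fast. Moreover, $\min\{m:T_n(m)\le\sqrt{\log n}\}=m_0$ for all large $n$, almost surely.*

*(iii) If $G_0$ is determined and $m=m_0$, the weights and support points of $\hat G$ converge almost surely to those of $G_0$. If the pair is determined, then also $\|\hat F-F_0\|\to0$ almost surely.*

*(iv) Let $m=m_0$, and let $F_0$ satisfy Conditions B2 and B3. Then $\hat G-G_0=O_p(n^{-1/2})$ for Lebesgue-almost every $G_0\in\mathbb U_m$.*

Condition B3 is mild and holds whenever $F_0$ has a finite mean. The rate in (iv) is the one available when the kernel is known.

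These results have limits. The critical value is conservative, and we do not derive a limiting distribution for $T_n(m)$. We make no claim that the test matches the power of the EM-test under a correctly specified kernel. For $m\ge3$ we do not describe the exceptional set completely.

### 2.3 Examples

**Standard kernels.** The normal, logistic, Student-t and symmetric stable kernels satisfy B1 and B3, so all three theorems apply. The Laplace kernel fails B1 but satisfies B2 and B3, because the functions $e^{i\mu\xi}/(1+\sigma^2\xi^2)$ are linearly independent. The extreme-value kernel is covered by Theorem 1 only, since it is not symmetric.

**Finitely many derivatives are not enough.** Fix a positive integer $s$ and put $\lambda=2^{-1/s}$. Let $F_0$ be the law of $\sum_{k\ge0}\pm\lambda^k$ with independent fair signs. Splitting the series by residues modulo $s$ shows that $F_0$ is a convolution of $s$ uniform distributions (Wintner, 1935). Its characteristic function is therefore $O(|\xi|^{-s})$. Nevertheless,

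$$
F_0=\big(\tfrac12\{(-1,\lambda)\}+\tfrac12\{(1,\lambda)\}\big)F_0,
$$

so even homogeneity is not identifiable. Condition B2 cannot be dropped from Theorem 2 either. Cutting the uniform distribution on $[-1,1]$ at a nonzero interior point writes it as a two-component uniform mixture satisfying C1.

**Some mixing distributions must be excluded.** Take equal weights on $(0,1)$, $(0,2)$, $(1,3)$ and $(1,6)$. The resulting mixture is also a two-component mixture whose kernel is a scale mixture of $F_0$.

**Two components.** Let $X$ follow (1.1) with $m=2$, and let $\nu=\mu_2-\mu_1$. For every symmetric kernel and every $\xi$,

$$
\alpha_1\sin(\nu\sigma_2\xi)\,\mathbb E\sin\{\sigma_1\xi(X-\mu_1)\}+\alpha_2\sin(\nu\sigma_1\xi)\,\mathbb E\sin\{\sigma_2\xi(X-\mu_2)\}=0 .
$$

Lemma 5 constructs kernel-free estimating equations of this type for every $m$.

**Elliptical mixtures.** In higher dimensions the arithmetic condition disappears.

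**Corollary 1.** *Let $Z$ be spherically symmetric in $\mathbb R^d$, $d\ge2$, and let the law of its first coordinate be continuous and satisfy B1 or B2. Consider a mixture of the laws of $\mu_j+\Sigma_j^{1/2}Z$, $j=1,\ldots,m$, with $m\geq2$ and positive weights. Suppose the $\mu_j$ are distinct and the positive definite matrices $\Sigma_j$ are pairwise nonproportional. Then any representation of the same distribution with at most $m$ components and any spherical $Z'$ has, after relabeling, the same weights and centers, and scatter matrices $c\Sigma_j$ for a single $c>0$.*

## Appendix

Let $\varphi_0$ be the characteristic function of $F_0$. The conditions on the kernel are as follows.

**B1.** (Smoothness) $|\xi|^s\varphi_0(\xi)\to0$ as $|\xi|\to\infty$, for every $s>0$.

**B2.** (Identifiability with known kernel) For finite mixing distributions, $GF_0=G'F_0$ implies $G=G'$.

**B3.** (Differentiability) $\varphi_0$ is continuously differentiable on $(0,\infty)$.

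We extend (1.1) linearly to finitely supported signed measures $A$ on $\Theta$. Then B2 says that $AF_0=0$ implies $A=0$. Indeed, such an $A$ has total mass zero, and B2 applies to its normalized positive and negative parts.

The conditions on the mixing distribution are as follows.

**C1.** The $\mu_j$ are distinct, and no $\log\sigma_j$ is a convex combination with rational coefficients of the $\log\sigma_l$, $l\ne j$. In particular, the scales are distinct.

**C2.** $m\ge3$, the $\sigma_j$ are equal, and $\mu_2-\mu_1,\ldots,\mu_m-\mu_1$ are linearly independent over $\mathbb Q$.

For a vector $k$ of nonnegative integers we write $|k|=\sum_jk_j$ and $a^k=\prod_ja_j^{k_j}$. The unit vectors are denoted by $e_j$.

### Some lemmas

The first two lemmas control the small values of an exponential sum

$$
P(\xi)=\sum_{j=1}^Mc_je^{i\nu_j\xi},
$$

where the $\nu_j$ are real and distinct and the $c_j$ are nonzero. For integers $w\ge1$, put $B_w=\{\xi:|P(\xi)|\le2^{-Mw}\}$.

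**Lemma 1.** *There is a constant $C$ such that, for every $w$, the part of $B_w$ in any interval of length 2 can be covered by $C$ intervals of length $2^{-w}$.*

*Proof.* The vector $(P,P',\ldots,P^{(M-1)})(\xi)$ is the image of $(c_je^{i\nu_j\xi})_j$ under an invertible Vandermonde matrix. Its norm is therefore bounded away from zero. All derivatives of $P$ are bounded. Hence there are $\eta,c>0$ with the following property: on each interval $J$ of length $\eta$, we have $|u^{(r)}|\ge c$ throughout $J$ for some $r<M$ and some $u\in\{\operatorname{Re}P,\operatorname{Im}P\}$.

If $r=0$, then $J\cap B_w$ is empty for all large $w$, and bounded $w$ is trivial. Let $r\ge1$, and suppose $J\cap B_w$ contains $r+1$ points at mutual distances at least $\delta$. The mean value theorem for divided differences gives

$$
c/r!\le(r+1)2^{-Mw}\delta^{-r}.
$$

This is false for $\delta=C_12^{-w}$ with a large constant $C_1$. So $J\cap B_w$ is covered by $r$ intervals of length $2C_12^{-w}$, and the lemma follows. ∎

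Fix $a_1,\ldots,a_L>1$, with minimum $a_-$ and maximum $a_+$. A *path* is a sequence $k_0=0,k_1,\ldots,k_{N-1}$ in $\mathbb N^L$ whose increments are unit vectors. Put

$$
Y(\xi)=\max\{0,-\log_2|P(\xi)|\},\qquad S_N(\xi)=\max_{\text{paths}}\sum_{t=0}^{N-1}Y(a^{k_t}\xi).
$$

There are exponentially many paths, but the maximum grows only linearly. The proof adapts the coarse-graining used for greedy lattice animals (Cox, Gandolfi, Griffin and Kesten, 1993), with a dyadic filtration in place of independence.

**Lemma 2.** *For almost every $\xi$, $\liminf_N S_N(\xi)/N<\infty$.*

*Proof.* Let $\xi$ be uniform on $[z,z+1)$ for an integer $z$. By Fatou's lemma it suffices to show $\mathbb ES_N\le CN$. Constants in this proof depend only on $P$ and $a_1,\ldots,a_L$.

Let $Z_w$ be the maximum over paths of $\#\{t:a^{k_t}\xi\in B_w\}$. Since $Y\le M(1+\sum_{w\ge1}1_{B_w})$, we have $S_N\le M(N+\sum_wZ_w)$. It is therefore enough to prove

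$$
\mathbb EZ_w\le CNw^22^{-w/(L+1)}.\tag{A.1}
$$

Let $b=\lceil2^{w/(L+1)}\rceil$. Call $\kappa=(k_0,k_b,k_{2b},\ldots)$ the skeleton of a path. There are at most $(b+1)^{LN/b}$ skeletons. Every path with skeleton $\kappa$ lies in the union over $i$ of the blocks $\{k_{ib}+h:h\in\mathbb N^L,\ |h|<b\}$.

Fix $\kappa$. Let $\mathcal A_j$ be the set of numbers $a^k\in[2^j,2^{j+1})$ with $k$ in one of these blocks. The numbers from block $i$ lie between $a^{k_{ib}}$ and $a_+^ba^{k_{ib}}$, and $a^{k_{(i+1)b}}\ge a_-^ba^{k_{ib}}$. So at most $C$ blocks contribute to $\mathcal A_j$, and $|\mathcal A_j|\le Cb^L$.

Let $\mathcal F_j$ be generated by the dyadic intervals of length $2^{-j}$. Let $E_j$ be the union of the dyadic intervals of length $2^{-j-w}$ that contain a point $\xi$ with $v\xi\in B_w$ for some $v\in\mathcal A_j$. Multiplication by $v$ maps an interval of length $2^{-j}$ onto one of length less than 2. Lemma 1 therefore gives

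$$
E_j\in\mathcal F_{j+w},\qquad \mathbb P(E_j\mid\mathcal F_j)\le Cb^L2^{-w}\le p:=C'2^{-w/(L+1)}.
$$

Put $U_\kappa=\sum_{0\le j\le N\log_2a_+}1_{E_j}$. Along a path, at most $C$ of the numbers $a^{k_t}$ fall in each interval $[2^j,2^{j+1})$. Hence $Z_w\le C\max_\kappa U_\kappa$.

Split $U_\kappa$ into $w$ sums according to the residue of $j$ modulo $w$. For each such sum $V$, successive conditioning gives $\mathbb Ee^V\le(1+2p)^{CN}$. By convexity, $\mathbb Ee^{U_\kappa/w}\le e^{CpN}$. Jensen's inequality now yields

$$
\mathbb E\max_\kappa U_\kappa\le w\log\sum_\kappa\mathbb Ee^{U_\kappa/w}\le w\Big\{\frac{LN\log(b+1)}{b}+CpN\Big\},
$$

which proves (A.1). ∎

The next two lemmas are algebraic. Let $\mathcal R$ be the algebra of finitely supported signed measures on $\Theta$, with product defined by

$$
\{(\mu,\sigma)\}\{(\nu,a)\}=\{(\mu+\sigma\nu,\sigma a)\}.
$$

Then $(AG)F=A(GF)$, and the rescalings of $G$ are the products $G\{(0,c)\}$.

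Order $\Theta$ first by scale and then by location. The product is strictly increasing in each factor, so the largest support points of two nonzero elements contribute a term that cannot cancel. Thus $\mathcal R$ has no zero divisors. The elements supported at scale one form a commutative subring $\mathcal P$.

Let $G^-$ be obtained from $G$ by changing the sign of every location. The map $G\mapsto G^-$ is an automorphism of $\mathcal R$. If $F\in\mathbb S$, then $G^-F$ is the reflection of the distribution $GF$.

The following lemma is a quantitative form of Ore's common multiple property. The counting idea goes back to Tamari (1954).

**Lemma 3.** *There is a number $K(m)$ such that, for each $G\in\mathbb G_m$, there are nonzero $A,B\in\mathcal R$ with at most $K(m)$ support points and $AG=BG^-$.*

*Proof.* Let $\Gamma_N$ be the set of products of $N$ scales of $G$, with repetition allowed. Since $1\le|\Gamma_N|\le(N+1)^m$, we have $|\Gamma_{N+1}|<2|\Gamma_N|$ for some $N$ bounded in terms of $m$.

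Consider the $2|\Gamma_N|$ elements $\{(0,s)\}G$ and $\{(0,s)\}G^-$ with $s\in\Gamma_N$. They lie in the free left $\mathcal P$-module with basis $\{(0,t)\}$, $t\in\Gamma_{N+1}$, so they are linearly dependent over $\mathcal P$. By Cramer's rule, the coefficients of a nontrivial relation can be taken to be zero or signed minors of a matrix of bounded size. Each entry of that matrix has at most $m$ support points.

The relation has the form $AG=BG^-$ with $A$ and $B$ not both zero. As there are no zero divisors, both are nonzero. ∎

For nonzero $G,H\in\mathcal R$, write $G\sim H$ if there are nonzero $A,B\in\mathcal R$ with

$$
AG=BG^-,\qquad AH=BH^-.\tag{A.2}
$$

For a group homomorphism $\lambda:\mathbb R^+\to\mathbb R$, let $G_\lambda$ be the restriction of $G$ to those support points at which $\lambda(\sigma)$ is largest. The restriction of a measure to a single scale is called a *slice*.

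**Lemma 4.** *Suppose $G\sim H$.*

*(a) The relation is preserved if either element is rescaled or multiplied by a nonzero number. Also $G\sim H-G$ if $H\ne G$.*

*(b) $G_\lambda\sim H_\lambda$ for every $\lambda$.*

*(c) If $G$ has a single support point, with location $\mu$, then every slice of $H$ is symmetric about $\mu$.*

*(d) If $G,H\in\mathcal P$, then $GH^-=HG^-$.*

*Proof.* Part (a) holds because (A.2) is linear and $\{(0,c)\}^-=\{(0,c)\}$.

For (b), the absence of zero divisors gives $(AG)_\lambda=A_\lambda G_\lambda$, and $(G^-)_\lambda=(G_\lambda)^-$. So (A.2) holds for $A_\lambda,B_\lambda,G_\lambda,H_\lambda$.

In (c), $G=\{(2\mu,1)\}G^-$, so the first equation of (A.2) gives $B=A\{(2\mu,1)\}$. The second then gives $H=\{(2\mu,1)\}H^-$, which is the assertion.

In (d), $AGH^-=BG^-H^-=BH^-G^-=AHG^-$, and $A$ can be canceled. ∎

The next lemma concerns $G\in\mathbb U_m$. Let $I$ and $I'$ be the sets of vectors in $\mathbb N^m$ with coordinate sums $m-1$ and $m$, respectively.

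**Lemma 5.** *(a) Outside the zero set of a nonzero polynomial in $(\mu,\sigma)$, the map $F\mapsto GF$ is one-to-one on $\mathbb S$.*

*(b) There are complex-valued real-analytic functions $c_k(\xi;\mu,\sigma)$, $k\in I$, not all identically zero, such that*

$$
L_G[\psi](\xi)=\operatorname{Re}\sum_{k\in I}c_k(\xi;\mu,\sigma)\,\alpha^k\psi(\sigma^k\xi)
$$

*vanishes whenever $\psi$ is the characteristic function of $GF$ with $F\in\mathbb S$. If $k^*$ is the lexicographically largest index with $c_{k^*}\not\equiv0$, then $c_{k^*}=-ib\exp(-i\mu_1\sigma^{k^*}\xi)$ for a real-valued analytic function $b$.*

*Proof.* Let $\mathbf M$ be the matrix with rows $(k,\pm)$, $k\in I$, and columns $l\in I'$. Its entry is $\exp(\pm i\mu_j\sigma^k\xi)$ if $l=k+e_j$, and zero if $l$ is not of this form.

Let $\phi$ be a real function, and put $\psi(\xi)=\sum_j\alpha_je^{i\mu_j\xi}\phi(\sigma_j\xi)$. Then $\mathbf M$ maps the vector $(\alpha^l\phi(\sigma^l\xi))_l$ to the vector with entries $\alpha^k\psi(\sigma^k\xi)$ and their conjugates.

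Let column $l$ send weight $l_j/(2m)$ to each of the rows $(l-e_j,\pm)$. Every column sends total weight one, and every row receives $(2m-1)/(2m)<1$. Hence there are more rows than columns. By Hall's marriage theorem, the columns can also be matched to distinct rows through nonzero entries.

(a) Expand the minor on the matched rows. Each nonzero term is $\pm e^{i\omega\xi}$, where $\omega$ is a signed sum of monomials $\mu_j\sigma^k$. These monomials are distinct for distinct $(j,k)$, even with $\sigma_1=1$, because $|k|$ is fixed. Within a term, the rows $(k,+)$ and $(k,-)$ use different values of $j$. Thus the polynomial $\omega$ determines the term.

Wherever these finitely many polynomials take distinct values, the minor is a nonzero exponential sum in $\xi$. Then $\psi\equiv0$ forces $\phi=0$ almost everywhere. Apply this to the difference of the characteristic functions of two members of $\mathbb S$, which is real and continuous.

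(b) Replace each pair of rows by its real and imaginary parts. The resulting real matrix has analytic entries and more rows than columns. By Cramer's rule it has a nonzero analytic left null vector. Combining the entries of this vector in pairs gives functions $c_k$ with

$$
\sum_{j:\,l_j>0}\operatorname{Re}\big\{c_{l-e_j}\exp(i\mu_j\sigma^{l-e_j}\xi)\big\}=0\qquad(l\in I').
$$

Multiplying by $\alpha^l\phi(\sigma^l\xi)$ and summing over $l$ gives $L_G[\psi]=0$. For $l=k^*+e_1$, only the term $j=1$ survives, because the other indices exceed $k^*$. This gives the form of $c_{k^*}$. ∎

### Proof of Theorem 1

Suppose $GF_0=G'F_0$ with $G\ne G'$. Take characteristic functions, collect the terms of $G-G'$ by scale, and divide $\xi$ by the smallest scale in the support of $G-G'$. This gives

$$
P(\xi)\varphi_0(\xi)=\sum_{l=1}^LP_l(\xi)\varphi_0(a_l\xi),
$$

where $P$ is a nonzero exponential sum, the $P_l$ are bounded, and every $a_l>1$.

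If $L=0$, then $\varphi_0=0$ almost everywhere. Otherwise there is a constant $K$ such that, whenever $P(\xi)\neq0$,

$$
|\varphi_0(\xi)|\le K2^{Y(\xi)}\max_l|\varphi_0(a_l\xi)|.
$$

Apply this inequality $N$ times, each time moving to a maximizing $l$. The points visited form a path, so whenever $S_N(\xi)<\infty$,

$$
|\varphi_0(\xi)|\le K^N2^{S_N(\xi)}\sup\{|\varphi_0(\eta)|:|\eta|\ge a_-^N|\xi|\}.
$$

By Lemma 2, for almost every $\xi$ the factor $K^N2^{S_N(\xi)}$ grows at most geometrically along a subsequence. By B1, for $\xi\ne0$ the supremum tends to zero faster than every geometric sequence. So again $\varphi_0=0$ almost everywhere. This is impossible, because $\varphi_0$ is continuous and $\varphi_0(0)=1$. ∎

### Proof of Theorem 2

By Theorem 1 we may assume B2. Suppose (2.1) holds. Reflecting both sides gives $G_0^-F_0=G^-F$. Take $A$ and $B$ from Lemma 3, so that $AG=BG^-$. Then

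$$
(AG_0-BG_0^-)F_0=(AG-BG^-)F=0 .
$$

By B2, $AG_0=BG_0^-$. Thus

$$
G_0\sim G,\quad\text{with } A \text{ and } B \text{ having at most } K(m) \text{ support points.}\tag{A.3}
$$

Both kernels have now been eliminated.

**Part (i) under C1.** We use only $G_0\sim G$ and $G\in\mathbb G_m$.

The logarithms of the scales of $G_0$ and $G$ span a finite-dimensional vector space over $\mathbb Q$. Identify it with $\mathbb Q^r\subset\mathbb R^r$. A linear functional on $\mathbb R^r$ restricts to this space and extends $\mathbb Q$-linearly to $\mathbb R$. Composing with the logarithm gives a homomorphism $\lambda$.

A rational point in the convex hull of finitely many rational points is a rational convex combination of them. By C1, each $\log\sigma_j$ therefore lies outside the convex hull in $\mathbb R^r$ of the others. So the functionals that are maximized over the scales of $G_0$ only at $\sigma_j$ form a nonempty open set. Choose one that also takes distinct values at distinct scales of $G$.

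By Lemma 4(b) and (c), the nonzero slice of $G$ at some scale $s_j$ is symmetric about $\mu_j$. A nonzero slice has at most one center of symmetry and the $\mu_j$ are distinct, so the $s_j$ are distinct. Since $G$ has at most $m$ support points, it follows that

$$
G=\sum_{j=1}^m\beta_j\{(\mu_j,s_j)\},\qquad\beta_j>0 .
$$

Label the components so that $\sigma_1$ is the smallest scale of $G_0$. Taking $\lambda=-\log$ shows that $s_1$ is the smallest scale of $G$. Put

$$
H=\frac{\alpha_1}{\beta_1}\,G\{(0,\sigma_1/s_1)\}-G_0 ,
$$

and suppose $H\ne0$. By Lemma 4(a), $G_0\sim H$. With $\lambda=-\log$, parts (b) and (c) show that the lowest nonzero slice of $H$ is symmetric about $\mu_1$.

This slice has no mass at $\mu_1$, since the two terms located there cancel. It also has at most one positive and at most one negative atom. No such nonzero measure is symmetric about $\mu_1$. Hence $H=0$. Comparing total masses gives $\alpha_1=\beta_1$, so $G$ is a rescaling of $G_0$.

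**Part (i) under C2.** Rescale so that $G_0\in\mathcal P$. Let $H\in\mathcal P$ be the rescaled slice of $G$ at its largest scale. By Lemma 4(a), (b) and (d),

$$
G_0H^-=HG_0^-.\tag{A.4}
$$

It suffices to show that $H$ is a multiple of $G_0$. For then $H$ has $m$ support points and accounts for all of $G$.

The locations of $G_0$ and $H$ generate a free abelian group of finite rank. Its group ring is a ring of Laurent polynomials and has unique factorization. We use two standard facts. The Newton polytope of a product is the Minkowski sum of the Newton polytopes of the factors. Every Minkowski summand of a simplex is a translate of a nonnegative multiple of that simplex (Grünbaum, 2003, Chapter 15).

By C2, the polytope $\Delta$ of $G_0$ is a simplex of dimension $m-1\ge2$, so it has no center of symmetry. The polytope of a common factor of $G_0$ and $G_0^-$ is a summand of both $\Delta$ and $-\Delta$, and hence is a point. Thus $G_0$ and $G_0^-$ are coprime, and (A.4) gives $H=G_0S$ with $S=S^-$.

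The polytope of $H$ has dimension at least $m-1$ and at most $m$ vertices, so it is a simplex of dimension $m-1$. The polytope of $S$ is a summand of it and is symmetric about the origin. It is therefore the origin, and $S$ is a constant.

**Part (ii).** Let $\mathcal E$ be the set of $G_0\in\mathbb U_m$ for which (A.3) holds with some $G\in\mathbb G_m$ that is not a rescaling of $G_0$. This set does not depend on $F_0$, and it contains every $G_0\in\mathbb U_m$ that is not determined.

All the measures in (A.3) have boundedly many support points, and the product on $\Theta$ is polynomial. Equality of two such measures is a finite Boolean combination of polynomial equations in their weights and support points. By the Tarski–Seidenberg theorem, which states that projections of semialgebraic sets are semialgebraic (Bochnak, Coste and Roy, 1998), $\mathcal E$ is semialgebraic.

The proof under C1 shows that no point of $\mathcal E$ satisfies C1. Condition C1 fails only on a countable union of proper algebraic sets, so $\mathcal E$ has measure zero. A semialgebraic set of measure zero lies in the zero set of a nonzero polynomial.

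Let $\Pi_m$ be the product of this polynomial and the one in Lemma 5(a). If $\Pi_m(G_0)\ne0$, then (2.1) gives $G=G_0$ after rescaling, and Lemma 5(a) gives $F=F_0$.

**Part (iii).** If $\mu_1=\mu_2$ or $(\alpha_1,\sigma_1)=(\alpha_2,\sigma_2)$, then $G_0F_0$ is symmetric about a point. In that case it has a one-component representation, and $G_0$ is not determined.

Otherwise let $\mu_1<\mu_2$. If $\sigma_1\ne\sigma_2$, then C1 holds. If $\sigma_1=\sigma_2$, then $\alpha_1\ne\alpha_2$, and (A.4) holds as above. It says that $V-V'$ is symmetric about zero, where $V$ and $V'$ are independent with the location distributions of $G_0$ and of the normalized $H$.

Let $v_1\le v_2$ be the extreme values of $V'$. Comparing the extreme atoms of $V-V'$ gives

$$
v_1+v_2=\mu_1+\mu_2,\qquad \alpha_2\,\mathbb P(V'=v_1)=\alpha_1\,\mathbb P(V'=v_2).
$$

Hence $v_1<v_2$, with weights $\alpha_1$ and $\alpha_2$. Now $\mathbb EV=\mathbb EV'$ gives $v_2-v_1=\mu_2-\mu_1$. So $H$ is a multiple of $G_0$, and $G_0$ is determined.

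Finally, the characteristic function $\psi$ of the mixture satisfies

$$
\operatorname{Im}\{e^{-i\mu_1\xi}\psi(\xi)\}=\alpha_2\sin\{(\mu_2-\mu_1)\xi\}\,\varphi_0(\sigma_2\xi),
$$

which determines the kernel. ∎

### Proof of Corollary 1

Put $Q_j(u)=u^\top\Sigma_ju$. Projection onto $u\ne0$ gives a univariate mixture with locations $u^\top\mu_j$, scales $Q_j(u)^{1/2}$, and a symmetric kernel that does not depend on $u$.

Since $d\ge2$, the $Q_j$ are irreducible real polynomials, and no two are proportional. By unique factorization, no positive power of $Q_j$ is identically a product of powers of the others. Hence C1 holds for almost every $u$.

By Theorem 2(i), for almost every $u$ the projection of a competing representation is a relabeled rescaling of the true one. One relabeling works on a set of positive measure, and polynomial identities extend from that set to all $u$. Thus $\alpha_j'=\alpha_j$, $\mu_j'=\mu_j$ and $Q_j'Q_1=Q_1'Q_j$ for all $j$. As $Q_1$ does not divide $Q_2$, we get $Q_1'=cQ_1$, and then $Q_j'=cQ_j$ for all $j$. ∎

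### Proof of consistency

**Lemma 6.** *Let $G^{(t)}\in\mathbb G_m$ and $F^{(t)}\in\mathbb S$, and suppose $G^{(t)}F^{(t)}$ converges uniformly to a continuous distribution function $H$. Along a subsequence and after rescaling, $F^{(t)}$ converges uniformly to some $F\in\mathbb S$, the weights converge, and each support point with positive limiting weight converges in $\Theta$. The limit $G\in\mathbb G_m$ satisfies $GF=H$.*

*Proof.* Write $G^{(t)}$ with $m$ components, allowing zero weights, and pass to a subsequence along which the weights converge.

Suppose the $j$th limiting weight $\alpha_j$ is positive. The weighted $j$th component is dominated by the mixture, so the laws of this component are tight. Any weak limit of them is dominated by $H/\alpha_j$ and has no atoms. Pass to a further subsequence along which all these components converge.

Rescale so that one of them has scale one. Its location is a median, so it is bounded and may be assumed to converge. Then $F^{(t)}$ converges weakly to some $F\in\mathbb S$, and uniformly because $F$ is continuous.

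The convergence of types theorem states that if both $F^{(t)}(x)$ and $F^{(t)}((x-\mu_t)/\sigma_t)$ have nondegenerate weak limits, then $(\mu_t,\sigma_t)$ converges in $\Theta$ (Billingsley, 1995, Theorem 14.2). Applying it to the remaining components with positive limiting weight completes the proof. ∎

**Proof of Theorem 3(i)–(iii).** Put $H_*=G_0F_0$. Massart (1990) proved that

$$
\mathbb P(\sqrt n\|F_n-H_*\|>t)\le2e^{-2t^2}\qquad(t>0).\tag{A.5}
$$

For $m\ge m_0$ we have $T_n(m)\le\sqrt n\|F_n-H_*\|$, which gives (i).

Let $G_0$ be determined and $m<m_0$. Put $\delta=\inf\{\|H_*-GF\|:G\in\mathbb G_m,\ F\in\mathbb S\}$. If $\delta=0$, Lemma 6 would give a representation of $H_*$ with fewer than $m_0$ components. So $\delta>0$, and

$$
T_n(m)\ge\sqrt n\,(\delta-\|F_n-H_*\|).
$$

Together with (A.5) and the Borel–Cantelli lemma, this proves (ii).

For $m=m_0$,

$$
\|\hat G\hat F-H_*\|\le2\|F_n-H_*\|+1/n,\tag{A.6}
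$$

and the right side tends to zero almost surely. By Lemma 6, every subsequence has a further subsequence whose rescaled limit satisfies (2.1). The limiting mixing distribution is a rescaling of $G_0$, so it has $m_0$ support points. Hence no weight vanishes and all support points converge. Normalizing the smallest scale to one gives $\hat G\to G_0$. If the pair is determined, the limiting kernel is $F_0$. This proves (iii). ∎

### Proof of the rate

**Lemma 7.** *Let $F_0\in\mathbb S$ satisfy B3. For almost every $G_0\in\mathbb U_m$, there are a neighborhood of $G_0$ and a constant $C$ such that*

$$
|G-G_0|\le C\,\|GF-G_0F_0\|
$$

*for all $G$ in that neighborhood and all $F\in\mathbb S$.*

*Proof.* Let $\psi_G$ be the characteristic function of $GF_0$. Up to positive factors $\alpha_j$, its $3m-2$ partial derivatives on $\xi>0$ are $i\xi e^{i\mu_1\xi}\varphi_0(\xi)$ and, for $j\ge2$,

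$$
e^{i\mu_j\xi}\varphi_0(\sigma_j\xi)-e^{i\mu_1\xi}\varphi_0(\xi),\qquad i\xi e^{i\mu_j\xi}\varphi_0(\sigma_j\xi),\qquad \xi e^{i\mu_j\xi}\varphi_0'(\sigma_j\xi).
$$

Call these functions $u_p$. They do not involve $\alpha$. We first show that the functions $L_G[u_p]$ are linearly independent on $(0,\infty)$ for almost every $G$.

Put $\nu_j=\mu_j-\mu_1$. The functions $v_p=\operatorname{Im}(e^{-i\mu_1\xi}u_p)$ are $\xi\varphi_0(\xi)$ and, for $j\geq2$,

$$
\sin(\nu_j\xi)\varphi_0(\sigma_j\xi),\qquad\xi\cos(\nu_j\xi)\varphi_0(\sigma_j\xi),\qquad\xi\sin(\nu_j\xi)\varphi_0'(\sigma_j\xi).
$$

The functions $\varphi_0$ and $\xi\varphi_0'$ are linearly independent on $(0,\infty)$. Otherwise $\varphi_0$ would be a multiple of a power of $\xi$, hence identically one, and $F_0$ would not be continuous.

Fix $\sigma$. Choose a compact interval $J\subset(0,\infty)$ on which $\varphi_0(\sigma_j\xi)$ and $\xi\varphi_0'(\sigma_j\xi)$ are linearly independent for each $j$. The Gram determinant of the $v_p$ in $L^2(J)$ is analytic in $\nu$. Let $\nu_j=jt$ and $t\to\infty$. By the Riemann–Lebesgue lemma, the Gram matrix tends to a block diagonal matrix with nonsingular blocks. So the $v_p$ are linearly independent for almost every $\mu$.

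By Lemma 5(b), $L_G[u_p](\xi)$ is a homogeneous polynomial in $\alpha$. Its monomials are lexicographically at most $\alpha^{k^*}$, and the coefficient of $\alpha^{k^*}$ is

$$
b(\xi;\mu,\sigma)\,v_p(\sigma^{k^*}\xi).
$$

For almost every $(\mu,\sigma)$, the function $b$ has isolated zeros in $\xi$, so these coefficients are linearly independent functions. Choose $3m-2$ points $\xi_r$ at which their determinant is nonzero. This determinant is the coefficient of $\alpha^{(3m-2)k^*}$ in the homogeneous polynomial $\det\{L_G[u_p](\xi_r)\}$. That polynomial is therefore nonzero for almost every $\alpha$ in the simplex. The set of $G$ at which the $L_G[u_p]$ are independent is open, and by Fubini's theorem it has full measure.

Fix $G_0$ in this set. Choose smooth functions $\chi_1,\ldots,\chi_{3m-2}$ with compact support in $(0,\infty)$ such that the matrix $\big(\int\chi_rL_{G_0}[u_p]\,d\xi\big)$ is invertible. Define

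$$
\Psi_r(G)=\int\chi_r\,L_G[\psi_{G_0}]\,d\xi .
$$

Since $L_G[\psi_G]=0$, we have $\Psi_r(G)=\int\chi_rL_G[\psi_{G_0}-\psi_G]\,d\xi$. By B3, $\Psi$ is therefore differentiable at $G_0$, with $\Psi(G_0)=0$ and an invertible derivative. Hence

$$
|\Psi(G)|\ge c\,|G-G_0|\quad\text{for } G \text{ near } G_0.\tag{A.7}
$$

On the other hand, put

$$
h_{r,G}(x)=\operatorname{Re}\sum_{k\in I}\alpha^k\int\chi_r(\xi)\,c_k(\xi;\mu,\sigma)\,e^{i\sigma^k\xi x}\,d\xi .
$$

By Lemma 5(b), $\int h_{r,G}\,d(GF)=0$ for every $F\in\mathbb S$. Thus

$$
\Psi_r(G)=\int h_{r,G}\,d(G_0F_0-GF).
$$

Two integrations by parts in $\xi$ give $|h_{r,G}'(x)|\le C/(1+x^2)$, uniformly for $G$ near $G_0$. Integrating by parts in $x$ then gives $|\Psi_r(G)|\le C\|G_0F_0-GF\|$. Combined with (A.7), this proves the lemma. ∎

**Proof of Theorem 3(iv).** Almost every $G_0\in\mathbb U_m$ is determined, by Theorem 2(ii), and satisfies the conclusion of Lemma 7. By part (iii), almost surely $\hat G$ eventually lies in the neighborhood given by that lemma. The lemma, (A.6) and (A.5) then yield $\hat G-G_0=O_p(n^{-1/2})$. ∎
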